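\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title[Area and spectrum of stable minimal surfaces]
{Short proofs of the area and spectrum estimates for stable minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the estimates of Munteanu, Sung and
Wang for the area growth and the bottom spectrum of stable minimal surfaces.
Each area estimate follows from a single explicit test function, with better
constants. In particular, a geodesic ball of radius $R$ in a stable minimal
surface has area at most $2\pi\sinh^2R$ if the ambient scalar curvature is at
least $-6$, and this is sharp up to a factor of two. No structure theory of the
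cut locus is used. For hypersurfaces of dimension at most five, the bound on the
bottom spectrum is reduced to a Riccati inequality along one curve, without
Green's functions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of a stable minimal hypersurface $\Sigma$
in a manifold $M$ with a lower curvature bound. All manifolds are connected. By
stability we mean that
\begin{equation}
\int_\Sigma\left(|h|^2+\Ric(\nu,\nu)\right)\phi^2\le\int_\Sigma|\nabla\phi|^2
\label{S}
\end{equation}
for all Lipschitz functions $\phi$ with compact support in the interior of
$\Sigma$. Here $h$ is the second fundamental form, $\nu$ is a unit normal, and
$\Ric$, $S$ and $K$ are the Ricci, scalar and sectional curvatures of $M$.

For a surface $\Sigma$, let $A(s)$ be the area of the intrinsic ball $B_p(s)$
and $L(s)$ the length of its boundary. As usual, we say that $B_p(R)$ does not
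meet the boundary of $\Sigma$ if every smaller concentric ball has compact
closure in the interior of $\Sigma$.

Fischer-Colbrie and Schoen \cite{FS}, do Carmo and Peng \cite{DP}, and Pogorelov
\cite{P} proved that planes are the only complete stable minimal surfaces in
$\mathbb R^3$. Pogorelov's method, developed further by Colding and Minicozzi
\cite{CM}, is to test (\ref{S}) with functions of the distance, and it gives
$A(s)\le\frac43\pi s^2$. Munteanu, Sung and Wang \cite{MSW} obtained the sharp
constant $\pi$, as well as area and spectrum estimates in curved ambient spaces.
Our aim is to give simpler proofs of all their main results. The first one is
\cite[Theorem 2]{MSW}, where the factor is $1+10/\ln R$ and $R$ is assumed
large.

\begin{theorem}\label{T1}
Let $\Sigma$ be a stable minimal surface in $\mathbb R^3$, and suppose that
$B_p(R)$ does not meet its boundary. Then, for $0<s<R$,
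\[
L(s)\le2\pi s\left(1+\frac1{2\ln(R/s)}\right),\qquad
A(s)\le\pi s^2\left(1+\frac1{2\ln(R/s)}\right).
\]
For $R>1$ and $s\le\sqrt R$, the factor in parentheses is at most $1+1/\ln R$.
If $\Sigma$ is complete, then $A(s)\le\pi s^2$ for all $s$, and $\Sigma$ is
flat.
\end{theorem}

The second is \cite[Theorem 3]{MSW}, now with explicit constants. Applied to a
complete surface, it also gives \cite[Corollary 4]{MSW}.

\begin{theorem}\label{T2}
Let $\Sigma$ be a stable minimal surface in a three-manifold $M$, and suppose
that $B_p(R)$ does not meet its boundary.
\begin{itemize}
\item If $S\ge-6$, then
\[
A(R)\le2\pi\sinh^2R\le\frac\pi2\,e^{2R}.
\]
\item If $K\ge-1$, then
\[
A(R)\le\frac{7\pi}3\sinh^2\frac{2R}{\sqrt7}
\le\frac{7\pi}{12}\,e^{\frac4{\sqrt7}R}.
\]
\end{itemize}
\end{theorem}

The question of sharpness was left open in \cite{MSW}. An example at the end of
Section 2 has $S=-6$ and $A(R)=\pi\sinh^2R$, so the exponent $2$ is optimal. We
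make no such claim for $4/\sqrt7$.

We describe the proofs briefly. As in \cite{P,CM,BC,MSW}, the Gauss--Bonnet
formula turns stability into an inequality
\[
\int_{B_p(R)}\left((2a-1)(\phi')^2+2a\phi\phi''-b\phi^2\right)
\le2\pi a\,\phi(0)^2
\]
for nonincreasing radial functions with $\phi(R)=0$, where $a$ and $b$ depend on
the curvature assumption. In \cite{MSW}, and in its extension to constant mean
curvature \cite{RSV}, the exponential bound comes from cutting off an
exponential and iterating the resulting estimate over annuli. We observe instead
that \emph{the integrand is constant} when $\phi(t)=\sinh k(R-t)$ and
$k^2=b/(4a-1)$. The left side is then a multiple of $A(R)$, and Theorem \ref{T2}
follows at once. This choice is a hyperbolic counterpart of the trigonometric
functions used for radius bounds, as in \cite{Ma}. For Theorem \ref{T1} we use a
logarithm, as in \cite{MSW}, but replace it by its tangent line on $[0,s]$. This
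bounds $L(s)$ directly.

When the ball meets the cut locus, the works \cite{BC,MSW} rely on the theory of
geodesic circles due to Fiala \cite{F}, Hartman \cite{H}, and Shiohama and
Tanaka \cite{ST}. Only an integrated form of Fiala's inequality is needed here,
and we prove it by smoothing the distance function.

We turn to the bottom spectrum $\lambda_0(\Sigma)$ of a complete manifold
$\Sigma$, which is the largest constant such that
\begin{equation}
\lambda_0(\Sigma)\int_\Sigma\phi^2\le\int_\Sigma|\nabla\phi|^2 \label{P}
\end{equation}
for all compactly supported $\phi$. The following two results are Theorems 5 and
6 of \cite{MSW}. The first goes back to \cite{BCC}.

\begin{theorem}[B\'erard, Castillon and Cavalcante]\label{T3}
Let $\Sigma$ be a complete stable minimal surface in a three-manifold. Then
$\lambda_0(\Sigma)\le1$ if $S\ge-6$, and $\lambda_0(\Sigma)\le\frac47$ if
$K\ge-1$.
\end{theorem}

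\begin{theorem}[Munteanu, Sung and Wang]\label{T4}
Let $\Sigma^n$, $2\le n\le5$, be a complete stable minimal hypersurface in a
manifold with $K\ge-\kappa$, where $\kappa\ge0$. Then
\[
\lambda_0(\Sigma)\le\frac{2n(n-1)^2}{6n-n^2-1}\,\kappa .
\]
\end{theorem}

The proof in \cite{MSW} uses the minimal Green's function, a weighted $L^4$
estimate for its gradient, and integral decay estimates. We simply add a
multiple of (\ref{P}) to (\ref{S}). If $\lambda_0(\Sigma)$ is too large, the sum
says that $\Sigma$ has positive Ricci curvature in the spectral sense. The
Bonnet--Myers theorem of Shen and Ye \cite{SY} (see also \cite{AX}) then makes
$\Sigma$ compact, which is absurd. We prove this last step in full, deriving
from the Bochner formula a Riccati inequality that also appears in Hong and Wang
\cite{HW}. A related use of the bottom spectrum, with $\mu$-bubbles in place of
geodesics, is made by Munteanu and Wang \cite{MW}.

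Theorems \ref{T1} and \ref{T2} are proved in Section 2. Section 3, which is
independent of it, contains the proofs of Theorems \ref{T3} and \ref{T4}.

\section{Area estimates}

Throughout this section $\Sigma$ is a surface with metric $g$ and Gauss
curvature $K_\Sigma$, and $r=d(p,\cdot)$. Call $R$ \emph{admissible} if, for
some $R_1>R$, the ball $B_p(R_1)$ has compact closure in the interior of
$\Sigma$ and is not all of $\Sigma$.

We begin with the integrated Fiala inequality; compare \cite[Section 2]{BC}. In
the absence of cut points it is just $L'(t)=2\pi-\int_{B_p(t)}K_\Sigma$,
multiplied by $-f'(t)$ and integrated by parts.

\begin{lemma}\label{GB}
Let $R$ be admissible. Let $f$ be a nonincreasing $C^1$, piecewise $C^2$
function on $[0,\infty)$ that vanishes on $[R,\infty)$. Then
\[
\int_{B_p(R)}\left(f''(r)+K_\Sigma f(r)\right)\le2\pi f(0).
\]
\end{lemma}

\begin{proof}
Put $B=B_p(R_1)$. After removing $\partial\Sigma$ and enlarging the metric away
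from $\overline B$, we may assume that $\Sigma$ is complete. The cut locus $Z$
of $p$ is closed and has measure zero, and $r$ is smooth off $Z\cup\{p\}$.
Moreover, $r$ is locally semiconcave away from $p$. Indeed, near $q\ne p$ it is
the minimum of the functions $r(y)+d(y,\cdot)$, with $y$ on a small circle about
$q$, and these are uniformly bounded in $C^2$ near $q$.

For small $\delta\in(0,R_1-R)$, let $N=\{x\in B:d(x,Z)<2\delta\}$. There is a
function $u$ on $B$, smooth except at $p$, such that
\begin{equation}
|u-r|<\delta,\qquad u=r\ \text{ where } d(\cdot,Z)\ge\delta,\qquad
|\nabla u|\le C,\ \ \nabla^2u\le Cg\ \text{ on }N, \label{u}
\end{equation}
with $C$ independent of $\delta$. This is the standard smoothing (cf.\
\cite{GW}). Away from $p$, mollify $r$ in finitely many charts and glue with a
fixed partition of unity. The resulting functions $r_\varepsilon$ have uniformly
bounded gradients and, by semiconcavity, Hessians uniformly bounded above. They
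converge to $r$ uniformly, and in $C^2$ on compact sets disjoint from $Z$. Take
$u=r+\zeta\,(r_\varepsilon-r)$, where the cut-off $\zeta$ equals $1$ near $Z$
and is supported within distance $\delta$ of $Z$, and then take $\varepsilon$
small.

For a regular value $t\in(0,R)$ of $u$, let $\Omega_t$ be the component of
$\{u\le t\}$ that contains $p$. Then
\begin{equation}
B_p(t-\delta)\subset\Omega_t\subset B_p(t+\delta). \label{O}
\end{equation}
So $\Omega_t$ is a compact connected surface with nonempty boundary. Hence
$\chi(\Omega_t)\le1$, and the Gauss--Bonnet formula gives
\begin{equation}
\int_{\partial\Omega_t}k_g\le2\pi-\int_{\Omega_t}K_\Sigma . \label{kg}
\end{equation}

Let $E$ be the union of the curves $\partial\Omega_t$. It contains almost every
point $x$ of $B_p(R)\setminus N$. Indeed, by Sard's theorem and the co-area
formula we may assume that $t=u(x)=r(x)$ is a regular value. Follow a minimal
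geodesic from $x$ to $p$. Up to length $\delta$ we have $u=r\le t$, and after
that $u<r+\delta\le t$. Thus $x\in\partial\Omega_t$.

On $E$ we have $\Delta u=k_g|\nabla u|+\nabla^2u(e,e)$, where
$e=\nabla u/|\nabla u|$. The last term vanishes off $N$ and is at most $C$ on
$N$. On $N\setminus E$ we have $\Delta u\le2C$. Therefore, almost everywhere on
$\{u<R\}$,
\[
\Delta u\le k_g|\nabla u|\,\mathbf 1_E+2C\,\mathbf 1_N .
\]
Multiply by $-f'(u)\ge0$ and integrate by parts; the point $p$ contributes
nothing, since $\nabla u$ is bounded. By the co-area formula and (\ref{kg}),
\[
\int_Bf''(u)|\nabla u|^2\le
-\int_0^Rf'(t)\left(2\pi-\int_{\Omega_t}K_\Sigma\right)dt
+2C\max|f'|\,\mathrm{Area}(N).
\]
Now let $\delta\to0$, so that $\mathrm{Area}(N)\to0$. By (\ref{u}) the left side
tends to $\int_Bf''(r)$. By (\ref{O}) and Fubini's theorem the right side tends
to $2\pi f(0)-\int_BK_\Sigma f(r)$.
\end{proof}

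Suppose now that $\Sigma$ is a stable minimal surface in a three-manifold. The
Gauss equation reads $K_\Sigma=R_{1212}-\frac12|h|^2$, and
$R_{1212}+\Ric(\nu,\nu)=\frac12S$. Hence
\[
|h|^2+\Ric(\nu,\nu)=\tfrac12S+\tfrac12|h|^2-K_\Sigma
=2R_{1212}+\Ric(\nu,\nu)-2K_\Sigma ,
\]
and (\ref{S}) implies
\begin{equation}
0\le\int_\Sigma\left(|\nabla\phi|^2+(aK_\Sigma+b)\phi^2\right),\qquad
(a,b)=\begin{cases}
(1,3)&\text{if }S\ge-6,\\
(2,4)&\text{if }K\ge-1,\\
(2,0)&\text{if }M=\mathbb R^3.
\end{cases} \label{ab}
\end{equation}

\begin{corollary}
Let $R$ be admissible, and let $\phi$ be a nonincreasing $C^1$, piecewise $C^2$
function on $[0,R]$ with $\phi(R)=0$. With $a$ and $b$ as in (\ref{ab}),
\begin{equation}
\int_{B_p(R)}\left((2a-1)(\phi')^2+2a\phi\phi''-b\phi^2\right)
\le2\pi a\,\phi(0)^2 . \label{key}
\end{equation}
\end{corollary}

\begin{proof}
Extend $\phi$ by zero. Use $\phi(r)$ in (\ref{ab}), and bound the curvature term
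by Lemma \ref{GB} with $f=\phi^2$.
\end{proof}

Both area estimates now come from a choice of $\phi$. We take the Euclidean case
first.

\begin{proof}[Proof of Theorem \ref{T1}]
By continuity in $R$, we may assume that a larger ball $B_p(R_1)$ has compact
closure in the interior of $\Sigma$. Since $K_\Sigma\le0$, the map $\exp_p$ is a
local diffeomorphism on the disc of radius $R_1$ in $T_p\Sigma$. With the
pulled-back metric, this disc is again a stable minimal surface. Indeed, the
first Dirichlet eigenfunction of $\Delta+|h|^2$ on a domain containing
$\overline{B_p(R_1)}$ lifts to a function $w>0$ with $\Delta w+|h|^2w\le0$, and
multiplying by $\phi^2/w$ and integrating gives (\ref{S}); see \cite{FS}.
Passing to the disc can only increase $L$ and $A$, so we work there.

In the disc, $L(0)=0$, $L'(0)=2\pi$ and
$L''(t)=-\int_{\partial B_p(t)}K_\Sigma\ge0$. Thus $L(t)/t$ is nondecreasing and
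at least $2\pi$. In particular,
\begin{equation}
\pi s^2\le A(s)\le\tfrac12\,sL(s). \label{AL}
\end{equation}
Put $T=\ln(R/s)$ and
\[
\phi(t)=\begin{cases}T+1-t/s,&0\le t\le s,\\ \ln(R/t),&s\le t\le R.\end{cases}
\]
Then (\ref{key}) with $(a,b)=(2,0)$ gives
\[
4\pi(T+1)^2\ge\frac{3A(s)}{s^2}
+\int_s^R\left(3+4\ln\frac Rt\right)\frac{L(t)}{t^2}\,dt
\ge3\pi+\left(3T+2T^2\right)\frac{L(s)}s .
\]
Since $4(T+1)^2-3\le(2T+1)(2T+3)$, it follows that $L(s)/s\le\pi(2T+1)/T$. This
is the length estimate, and the area estimate follows from (\ref{AL}).

If $\Sigma$ is complete, let $R\to\infty$. Then $A(s)\le\pi s^2$, and
$L(s)=2\pi s$ for the pulled-back metric on $T_p\Sigma$. So $L''=0$, which
forces $K_\Sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The area $A(R)$ is continuous in $R$ and constant for $R\ge\sup r$. We may
therefore assume that $R$ is admissible. Let
\[
\phi(t)=\sinh k(R-t),\qquad k^2=\frac b{4a-1}.
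\]
Then $\phi''=k^2\phi$ and $(\phi')^2=k^2(1+\phi^2)$, so the integrand in
(\ref{key}) equals
\[
(2a-1)k^2+\left((4a-1)k^2-b\right)\phi^2=(2a-1)k^2 .
\]
Consequently,
\[
A(R)\le\frac{2\pi a}{2a-1}\,\frac{\sinh^2kR}{k^2}.
\]
For $(a,b)=(1,3)$ we have $k=1$, and for $(a,b)=(2,4)$ we have $k=2/\sqrt7$.
These are the two assertions.
\end{proof}

To see that the first bound is sharp up to a factor of two, we use the familiar
warped product construction. Let $\Sigma$ be the upper half-plane with the
metric $g=(dx^2+dy^2)/(4y^2)$ of curvature $-4$. The function $w=\sqrt y$
satisfies $\Delta w=-w$. The complete metric $g+w^2dz^2$ on
$\Sigma\times\mathbb R$ has $S=2K_\Sigma-2\Delta w/w=-6$. The slice $z=0$ is
totally geodesic with $\Ric(\nu,\nu)=-\Delta w/w$, so $w$ is a positive Jacobi
function and the slice is stable. Its balls have area $\pi\sinh^2R$.

\section{Bottom spectrum estimates}

Theorems \ref{T3} and \ref{T4} are special cases of one intrinsic statement.
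From (\ref{pos}) onward, its proof is a proof of the compactness theorem of
\cite{SY}; compare also \cite[Sections 2 and 3.2]{HW}.

\begin{lemma}\label{B}
Let $(\Sigma^n,g)$, $n\ge2$, be complete, and let $V$ be a smooth function with
$\Ric^\Sigma\ge Vg$. Suppose that, for some constants $0\le\gamma<\frac4{n-1}$
and $\Lambda\ge0$,
\begin{equation}
\int_\Sigma\left(\gamma|\nabla\phi|^2+V\phi^2\right)
\ge-\Lambda\int_\Sigma\phi^2 \label{hyp}
\end{equation}
for all $\phi\in C_0^\infty(\Sigma)$. Then
\[
\left(\frac4{n-1}-\gamma\right)\lambda_0(\Sigma)\le\Lambda .
\]
\end{lemma}

\begin{proof}
Suppose not. Then $\lambda_0(\Sigma)>0$, so $\Sigma$ is noncompact, and there is
$\beta\in(\gamma,\frac4{n-1})$ with
$\delta=(\beta-\gamma)\lambda_0(\Sigma)-\Lambda>0$. Adding $\beta-\gamma$ times
(\ref{P}) to (\ref{hyp}) gives
\begin{equation}
\int_\Sigma\left(\beta|\nabla\phi|^2+V\phi^2\right)\ge\delta\int_\Sigma\phi^2 .
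\label{pos}
\end{equation}

Fix $p\in\Sigma$ and $R>0$. Let $w>0$ be the first Dirichlet eigenfunction of
$-\beta\Delta+V$ on a smooth bounded domain containing $\overline{B_p(R)}$. Its
eigenvalue is at least $\delta$. Choose $f\in C_0^\infty(\Sigma)$ equal to
$\beta\ln w$ on $B_p(R)$. On this ball,
\begin{equation}
\Delta f\le V-\delta-\frac1\beta|\nabla f|^2 . \label{f}
\end{equation}

Let $\rho$ be the distance from $p$ in the complete metric $e^{2f}g$, and let
$\sigma$ be a shortest path in that metric from $p$ to $\Sigma\setminus B_p(R)$.
Parametrize $\sigma$ by $g$-arclength $s\in[0,l]$, so that $l\ge R$. For
$0<s<l$, the point $\sigma(s)$ lies in $B_p(R)$ and $\rho$ is smooth near it.
All derivatives below refer to $g$, and a prime denotes $d/ds$ along $\sigma$.

We have $|\nabla\rho|^2=e^{2f}$ and $\sigma'=e^{-f}\nabla\rho$. Set
$P=e^{-f}\nabla^2\rho$ and $y=\mathrm{tr}\,P=e^{-f}\Delta\rho$, and take an
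orthonormal frame with $e_1=\sigma'$. The Bochner formula for $\rho$, divided by
$e^{2f}$, reads
\[
\Delta f+2|\nabla f|^2=|P|^2+y'+f'y+\Ric^\Sigma(e_1,e_1).
\]
Differentiating $|\nabla\rho|^2=e^{2f}$ gives $P_{1j}=f_j$ for all $j$. Hence,
with $H=\sum_{j\ge2}P_{jj}=y-f'$,
\[
|P|^2\ge2|\nabla f|^2-(f')^2+\frac{H^2}{n-1}.
\]
Combining these two formulas with (\ref{f}) and $\Ric^\Sigma\ge Vg$, we obtain
\[
y'\le-\delta-\left(\frac{H^2}{n-1}+Hf'+\frac{(f')^2}\beta\right).
\]
Since $\beta<\frac4{n-1}$, the quadratic form in parentheses is positive
definite. It is therefore at least $c\,(H+f')^2=c\,y^2$ for some
$c=c(n,\beta)>0$. Thus $y'\le-\delta-cy^2$, that is,
\[
\left(\arctan\left(\sqrt{c/\delta}\;y\right)\right)'\le-\sqrt{c\delta}
\qquad\text{on }(0,l).
\]
It follows that $R\le l\le\pi/\sqrt{c\delta}$. As $R$ was arbitrary, this is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
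By (\ref{ab}), which used only the Gauss equation and (\ref{S}), Lemma \ref{B}
applies with $n=2$, $V=K_\Sigma$, $\gamma=1/a$ and $\Lambda=b/a$. It gives
$\lambda_0(\Sigma)\le b/(4a-1)$, which is $1$ in the first case and $\frac47$ in
the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\gamma=\frac{n-1}n$. Since $h$ is trace-free, the square of each of its
eigenvalues is at most $\gamma|h|^2$. The Gauss equation then gives
$\Ric^\Sigma\ge Vg$ with
\[
V=-(n-1)\kappa-\gamma|h|^2 .
\]
Since $\Ric(\nu,\nu)\ge-n\kappa$, multiplying (\ref{S}) by $\gamma$ yields
(\ref{hyp}) with
\[
\Lambda=(n-1)\kappa+\gamma n\kappa=2(n-1)\kappa .
\]
Finally,
\[
\frac4{n-1}-\gamma=\frac{6n-n^2-1}{n(n-1)}
\]
is positive for $2\le n\le5$. Lemma \ref{B} now gives the stated bound.
\end{proof}

\end{document}
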